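# Assignment Maximization with Sincere and Strategic Students

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many students can be assigned when some report sincerely and the rest are strategic. If each student is sincere with probability $\alpha$, the best guarantee of an ordinally incentive compatible mechanism is exactly
$$1-(1-\alpha)^{1/\alpha}$$
times the size of a maximum matching. We also find the exact guarantee when the probabilities differ arbitrarily across students. One efficient mechanism, which uses no information about these probabilities, attains the bound in every case, even under matroid constraints. Eliciting cardinal utilities can reduce the worst-case loss by a factor of at most $e$.

*Keywords*: Market Design, Maximal Matching, Sincerity, Random Assignment, School Choice.

## 1. Introduction

A school district that wants to leave few students unassigned will sometimes place a student at a backup school, so that her favorite seat can go to someone who has no backup. A student who understands this will not list a backup. Afacan, Bó and Turhan (2020) show that this response can undo assignment maximization completely: in equilibrium, their Efficient Assignment Maximizing ($EAM$) mechanisms reduce to serial dictatorship. They argue that maximization is still worthwhile because some students are sincere. This leaves two questions. How much is sincerity worth, and which mechanism makes the best use of it?

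We answer both in the worst case over preferences. The optimal mechanism orders students by lottery and maximizes the number assigned, but lets anyone insist on her best available school. We prove a guarantee for it under arbitrary probabilities of sincerity (Theorem 1). We then show that no mechanism has a better guarantee in any ordinal equilibrium, even if the designer knows the distribution of types (Theorem 2).

The table gives the fraction of a maximum matching that is guaranteed in three cases. The first two rows are optimal among all such mechanisms.

| Share of sincere students | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| Sincerity independent of preferences | .632 | .684 | .750 | .843 | 1 |
| Sincere students placed in the worst way | .632 | .634 | .654 | .762 | 1 |
| Independent sincerity, $EAM$ with a fixed order | .500 | .571 | .667 | .800 | 1 |

It matters who is sincere. A small share $\alpha$ spread evenly raises the guarantee by about $\alpha/(2e)$, whereas the same share placed adversarially raises it by about $\alpha^3/(6e)$.

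Two further results complete the analysis. First, no Bayes–Nash equilibrium of any mechanism, cardinal or not, has a worst-case loss below $(1-\alpha)/e$ (Theorem 3). We do not determine the exact cardinal optimum for $0<\alpha<1$. Second, $EAM$ itself attains the guarantee of Theorem 1 under complete information, once its order is drawn by a public lottery. Sincerity does not help in every individual problem, however: we give a counterexample to Corollary 1 of Afacan, Bó and Turhan (2020).

## 2. Related Literature

Earlier bounds on size concern the two extreme populations. When all agents are indifferent among their acceptable objects, maximum matchings are compatible with strategy-proofness (Bogomolnaia and Moulin, 2004). For unrestricted preferences, Krysta, Manlove, Rastegari and Zhang (2014) prove that random serial dictatorship, with or without ties, guarantees $1-1/e$. Krysta and Zhang (2016) extend this to matroid constraints. The ratio $1-1/e$ is known to be optimal among envy-free mechanisms (Bogomolnaia and Moulin, 2015), among a class of non-bossy mechanisms (Krysta et al., 2014), and among weakly regular, weakly truncation-robust mechanisms (Noda, 2020). We determine the optimum for mixed populations.

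Our allocation procedure is serial dictatorship with ties (Svensson, 1994; Krysta et al., 2014), in which the list of a student who does not insist is read as a single tie. The contribution is its exact guarantee and its optimality.

Several proof ideas are borrowed. Comparing runs with and without one agent comes from the analysis of Ranking (Karp, Vazirani and Vazirani, 1990; Devanur, Jain and Kleinberg, 2013), which Bhalgat, Chakrabarty and Khanna (2011) connected to random serial dictatorship. Our hard markets have the familiar triangular form, and we use incentive constraints in them much as Bogomolnaia and Moulin (2015) use no-envy constraints. The main new ingredient is the counting inequality of Lemma 2, under which a sincere student never wastes a seat.

The distinction between sincere and sophisticated students is due to Pathak and Sönmez (2008); see also Babaioff, Gonczarowski and Romm (2019). That literature studies welfare under the Boston mechanism. Other interpolations between $1-1/e$ and $1$ arise in online matching with a predictable part (Kumar et al., 2019) and with $K$ batches (Feng and Niazadeh, 2022). The optimal ratio in the latter model coincides with ours at $\alpha=1/K$, although it involves no incentives.

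## 3. Model

There are finite sets $I$ of students and $S$ of schools. Student $i$ has a strict preference $P_i$ over $S\cup\{\emptyset\}$, and a school is **acceptable** to her if she prefers it to $\emptyset$. A profile $P$ is a **problem**.

Feasibility is described by a matroid on $I\times S$ with rank function $r$. A **matching** is a function $\mu:I\to S\cup\{\emptyset\}$ whose set of student–school pairs is independent. The leading case is that of capacities $q_s$, where
$$r(V)=\sum_{s\in S}\min\{q_s,\ |V\cap(I\times\{s\})|\}.$$
Nested regional caps are another example. Our impossibility results use capacities only. School priorities play no role.

The **size** $|\mu|$ is the number of students assigned to acceptable schools, and $\nu(P)$ is the largest size of a matching. A matching is **individually rational** if it assigns no one to an unacceptable school. It is **efficient** if no other matching Pareto dominates it.

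Each student is either **sincere**, in which case she just submits her true list, or **strategic**. Student $i$ is sincere with probability $\alpha_i$, independently of the others. The values $0$ and $1$ are allowed, so any fixed set of sincere students is a special case. The designer observes neither who is sincere nor the individual probabilities.

Let $\mu^*$ be an individually rational matching of positive size. Arrange the numbers $\alpha_i$ of the students it assigns in decreasing order. The **sincerity curve** of $\mu^*$ is the step function $\alpha(\cdot)$ on $[0,1]$ that takes these values on consecutive intervals of length $1/|\mu^*|$.

**Definition 1.** Given a sincerity curve that is not identically $1$, let
$$B(x)=\int_x^1(1-\alpha(u))\,du,$$
and let $T$ be the continuous solution on $[0,1)$ of
$$B(x)\,T'(x)=1-\alpha(x)\,T(x),\qquad T(0)=0. \tag{1}$$
Let $x^*$ be the first point at which $T=1$. The **loss** of the curve is $\Lambda(\alpha)=B(x^*)$. If $\alpha\equiv1$, set $\Lambda(\alpha)=0$.

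The definition makes sense because $B>0$ on $[0,1)$, and $T'\ge -B'/B\ge0$ as long as $T\le1$. Hence $T$ is nondecreasing until it reaches $1$, and it does so at some $x^*<1$.

### 3.1. A Mechanism with an Option to Insist

Each student submits a list and states whether she **insists**. Sincere students do not insist. We call the following procedure the Lottery Assignment Maximizing ($LAM$) mechanism.

**Step 0.** Draw independent uniform numbers $t_i\in[0,1]$. Students are called in increasing order of $t_i$.

**Step 1.** Each admitted student $j$ holds a **commitment** $C_j\subseteq\{j\}\times S$. When student $i$ is called, school $s$ is **open** to her if some matching assigns her to $s$ and gives every previously admitted student a pair in her commitment.

- If no school on her list is open, she is rejected.
- If some listed school is open and she does not insist, she is admitted, and $C_i$ consists of her pairs with all the schools she listed.
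- If some listed school is open and she insists, she is admitted, and $C_i$ consists of her pair with the highest open school on her list.

**Step 2.** Among the matchings of the admitted students that honor all commitments, choose one that minimizes the sum of the reported ranks.

Both steps take polynomial time by matroid intersection (Edmonds, 1979).

**Proposition 1.** *For every outcome of the lottery:*

*(i) It is a dominant strategy to report truthfully and insist.*

*(ii) Whether a student is assigned does not depend on whether she insists.*

*(iii) If all lists are truthful, the matching is individually rational and efficient, whoever insists.*

*Proof.* The schools open to $i$ do not depend on her report. Any school she finally receives was open to her, since the final matching honors the commitments of her predecessors. This gives (i). Part (ii) and individual rationality follow from Step 1.

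Suppose that $\mu'$ dominates the outcome $\mu$. We show by induction along the order that $\mu'$ honors all commitments and assigns no rejected student. If this holds for the predecessors of $i$, then $\mu'(i)$ is either $\emptyset$ or an acceptable school that was open to $i$. So a rejected student is unassigned under $\mu'$. An admitted student who insisted cannot do better than $\mu(i)$, and therefore receives $\mu(i)$. Any other admitted student receives a listed school. Thus $\mu'$ was available in Step 2 and has a smaller sum of ranks, a contradiction. ∎

From now on, strategic students in $LAM$ use their dominant strategy. The model also has a fully rational reading. A student who is indifferent among her acceptable schools can do no better than to list them without insisting, so "sincere" may be read as "indifferent" in the guarantees below.

### 3.2. The Size Guarantee

**Theorem 1.** *Fix any problem and any probabilities $(\alpha_i)_{i\in I}$. Let $\mu^*$ be an individually rational matching with sincerity curve $\alpha$. The outcome $\mu$ of $LAM$ satisfies*
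$$\mathbb E|\mu|\ \ge\ (1-\Lambda(\alpha))\,|\mu^*|.$$

In particular, $LAM$ returns a maximum matching when everyone is sincere.

**Corollary 1.** *(i) If every student is sincere with probability $\alpha$, then*
$$\mathbb E|\mu|\ \ge\ \big(1-(1-\alpha)^{1/\alpha}\big)\,\nu(P),$$
*where the factor is read as $1-1/e$ at $\alpha=0$.*

*(ii) If the sincere students form a fixed set containing a share $\sigma<1$ of the students assigned by some maximum matching, then*
$$\mathbb E|\mu|\ \ge\ \Big(1-(1-\sigma)\exp\big(-e^{-\sigma/(1-\sigma)}\big)\Big)\,\nu(P).$$

*Proof.* For a constant $\alpha\in(0,1)$, the solution of (1) is $T(x)=\big(1-(1-x)^{\alpha/(1-\alpha)}\big)/\alpha$. Thus $1-x^*=(1-\alpha)^{(1-\alpha)/\alpha}$ and $B(x^*)=(1-\alpha)^{1/\alpha}$.

In (ii), the curve is $1$ up to $\sigma$ and $0$ afterwards. Hence $T(\sigma)=1-e^{-\sigma/(1-\sigma)}$, and $T(x)=T(\sigma)+\ln\frac{1-\sigma}{1-x}$ for $x\ge\sigma$. Solving $T(x^*)=1$ and using $B(x^*)=1-x^*$ gives the claim. The case $\sigma=0$ also covers $\alpha=0$. ∎

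## 4. Incentives and Equilibrium Analysis

We now compare $LAM$ with arbitrary mechanisms. A **mechanism** specifies a finite message set for each student, a lottery over matchings for each profile of messages, and the message sent by a sincere student with given preferences. A **market** specifies the schools, their capacities, the number $n$ of students, and a distribution from which the students' types are drawn independently. A type records a student's preferences and whether she is sincere. The mechanism may be tailored to the market.

**Definition 2.** An **ordinal equilibrium** is a profile of strategies for the strategic students such that, for each strategic type of each student, the lottery she obtains first-order stochastically dominates the lottery from any other message. Both lotteries are averaged over the types of the others.

Equivalently, each strategy is optimal for all utility functions consistent with the student's ranking. Truth-telling in a strategy-proof mechanism is an ordinal equilibrium, and so are the dominant strategies of $LAM$.

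**Theorem 2.** *For every sincerity curve $\alpha$ and every $\varepsilon>0$, there is a market in which a student's probability of being sincere is a function of her preferences, and:*

*(i) with probability at least $1-\varepsilon$, there is an individually rational matching of size at least $(1-\varepsilon)n$ whose sincerity curve is exactly $\alpha$;*

*(ii) in every ordinal equilibrium of every mechanism, the expected size is at most $(1-\Lambda(\alpha)+\varepsilon)\,n$.*

*If the curve is constant, sincerity is independent of preferences. The market can be chosen to have unit capacities.*

Theorems 1 and 2 together show that $1-\Lambda(\alpha)$ is the optimal guarantee for every sincerity curve. In particular, neither bound in Corollary 1 can be improved by any mechanism.

A designer might go beyond Definition 2 and screen students by the intensity of their preferences. The next result limits what this can achieve.

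**Theorem 3.** *For every constant $\alpha\in[0,1)$ and every $\varepsilon>0$, there is a market with finitely many von Neumann–Morgenstern utility types, in which each student is sincere with probability $\alpha$ independently of her utilities, and:*

*(i) $\nu(P)\ge(1-\varepsilon)n$ with probability at least $1-\varepsilon$;*

*(ii) in every Bayes–Nash equilibrium of every mechanism, the expected size is at most $\big(1-\frac{1-\alpha}{e}+\varepsilon\big)n$.*

Since $(1-\alpha)^{1/\alpha}\le1-\alpha$, the worst-case loss of $LAM$ is within a factor $e$ of that of any mechanism, in any equilibrium of this kind. The two coincide at $\alpha=0$.

We finish with the complete-information game of Afacan, Bó and Turhan (2020), under ordinary capacities. An $EAM$ mechanism goes through the students in a given order and keeps each one who can be seated at a listed school together with those already kept. It then carries out Pareto improvements. Suppose that the strategic students know the order, the problem, and who is sincere.

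**Proposition 2.** *The game among the strategic students induced by an $EAM$ mechanism has a pure Nash equilibrium. In every such equilibrium, the assigned students are exactly those admitted by $LAM$ under the same order.*

Theorem 1 therefore applies to $EAM$ when its order is drawn by lottery and announced before lists are submitted. The option to insist produces the same set of assigned students without requiring anyone to know the preferences of others. The lottery itself is essential to the guarantee.

**Proposition 3.** *Suppose that the order is fixed and every student is sincere with probability $\alpha$. Then the expected equilibrium size under $EAM$ is at least $\nu(P)/(2-\alpha)$, and this factor cannot be improved.*

Corollary 1 of Afacan, Bó and Turhan (2020) states that, under a maximal mechanism, enlarging the set of sincere students never lowers the equilibrium size. This is not so. Take schools $a,b,c$ with one seat each, the order $1,2,3$, and
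$$P_1:\ a,b,\emptyset;\qquad P_2:\ a,c,\emptyset;\qquad P_3:\ b,\emptyset.$$
By Proposition 2, all three students are assigned when all are strategic. If student 1 becomes sincere, student 2 takes $a$, student 1 is moved to $b$, and student 3 is left out. What does increase with sincerity is the guarantee in Corollary 1 above.

## References

Afacan, M. O., I. Bó and B. Turhan (2020). Assignment maximization. arXiv preprint, December 2020.

Babaioff, M., Y. A. Gonczarowski and A. Romm (2019). Playing on a level field: Sincere and sophisticated players in the Boston mechanism with a coarse priority structure. *EC*; arXiv:1810.06229.

Bhalgat, A., D. Chakrabarty and S. Khanna (2011). Social welfare in one-sided matching markets without money. *APPROX*.

Bogomolnaia, A. and H. Moulin (2004). Random matching under dichotomous preferences. *Econometrica* 72, 257–279.

Bogomolnaia, A. and H. Moulin (2015). Size versus fairness in the assignment problem. *Games and Economic Behavior* 90, 119–127.

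Devanur, N., K. Jain and R. Kleinberg (2013). Randomized primal-dual analysis of Ranking for online bipartite matching. *SODA*.

Edmonds, J. (1979). Matroid intersection. *Annals of Discrete Mathematics* 4, 39–49.

Feng, Y. and R. Niazadeh (2022). Batching and optimal multi-stage bipartite allocations. arXiv:2211.16581.

Karp, R., U. Vazirani and V. Vazirani (1990). An optimal algorithm for on-line bipartite matching. *STOC*.

Krysta, P., D. Manlove, B. Rastegari and J. Zhang (2014). Size versus truthfulness in the house allocation problem. *EC*; arXiv:1404.5245.

Krysta, P. and J. Zhang (2016). House markets with matroid and knapsack constraints. *ICALP*.

Kumar, R., M. Purohit, A. Schild, Z. Svitkina and E. Vee (2019). Semi-online bipartite matching. *ITCS*; arXiv:1812.00134.

Noda, S. (2020). Size versus truncation robustness in the assignment problem. *Journal of Mathematical Economics* 87.

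Pathak, P. and T. Sönmez (2008). Leveling the playing field: Sincere and sophisticated players in the Boston mechanism. *American Economic Review* 98, 1636–1652.

Rado, R. (1942). A theorem on independence relations. *Quarterly Journal of Mathematics* 13, 83–89.

Svensson, L.-G. (1994). Queue allocation of indivisible goods. *Social Choice and Welfare* 11, 323–330.

## Appendix

### Proofs

#### Theorem 1

We use the theorem of Rado (1942): subsets $(C_j)_{j\in J}$ of a matroid have an independent system of distinct representatives if and only if $r(C_K)\ge|K|$ for all $K\subseteq J$, where $C_K=\bigcup_{j\in K}C_j$.

At any moment of Step 1, let $J$ be the set of admitted students. Define the **state** by
$$f(V)=\min_{K\subseteq J}\big[r(V\cup C_K)-|K|\big],\qquad V\subseteq I\times S.$$
This function is nondecreasing, and adding one pair raises it by $0$ or $1$. It is submodular, being a partial minimum of a function that is submodular in $(V,K)$. Rado's theorem gives $f(\emptyset)=0$. So $f$ is a matroid rank function.

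Call a pair $e$ **closed** if $f(\{e\})=0$. By Rado's theorem again, a school $s$ is open to the student $i$ being called exactly when $(i,s)$ is not closed.

For a set $C$ of pairs, put $f^C=f$ if $f(C)=0$, and otherwise put
$$f^C(V)=\min\{f(V),\ f(V\cup C)-1\}.$$
Admitting a student with commitment $C$ changes the state from $f$ to $f^C$. A sincere student always changes it to $f^C$, where $C$ is the set of her acceptable pairs, whether she is admitted or not.

**Lemma 1.** *Closed pairs stay closed. Moreover, fix the lottery and all reports, and remove one student. At any time, a pair that is closed in the run without her is also closed in the run with her.*

*Proof.* Say that $V$ **spans** $e$ under $f$ if $f(V+e)=f(V)$. Write $g\preceq f$ if every spanning relation under $f$ also holds under $g$. This relation is transitive. It implies that pairs closed under $f$ are closed under $g$, and that $g(W)-g(V)\le f(W)-f(V)$ whenever $V\subseteq W$.

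Suppose that $f(C)\ge1$. We claim that $V$ spans $e$ under $f^C$ if and only if it does so under $f$, or
$$f(V\cup C+e)=f(V\cup C)\le f(V)+1. \tag{2}$$
If $V$ spans $e$ under $f$, then so does $V\cup C$, and $f^C(V+e)=f^C(V)$. If (2) holds, then $f^C(V)=f(V\cup C)-1\ge f^C(V+e)$, so equality holds again. Conversely, let $f^C(V+e)=f^C(V)$ and $f(V+e)=f(V)+1$. Then $f^C(V+e)$ must equal $f(V\cup C+e)-1$. This number is at most both $f(V)$ and $f(V\cup C)-1$, which gives (2).

The claim has two consequences:

(a) $f^C\preceq f$.

(b) If $g\preceq f$, then $g^C\preceq f^C$.

Part (a) is immediate. For (b), if $f(C)=0$ then $g(C)=0$ and nothing changes. Otherwise, both alternatives in the claim pass from $f$ to $g$. If $g(C)\ge1$, apply the claim to $g$. If $g(C)=0$, then (2) for $g$ says that $V$ spans $e$ under $g=g^C$.

The first assertion of the lemma follows from (a). For the second, let $g$ and $f$ be the states with and without the student. They agree before her turn, and $g\preceq f$ just after it. A later sincere student preserves this relation by (b).

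Consider a later student who insists. If all her listed pairs are closed under $f$, neither state changes. Otherwise let $e$ be her best listed pair that is not closed under $f$. If $e$ is not closed under $g$, she chooses it in both runs, and (b) applies. If $e$ is closed under $g$, then $g=g^{\{e\}}\preceq f^{\{e\}}$ by (b). By (a), the relation persists after her turn, whatever she chooses under $g$. ∎

Let $I^*$ be the set of students assigned by $\mu^*$, and let $e_i=(i,\mu^*(i))$ for $i\in I^*$.

**Lemma 2.** *At any moment, let $J$ be the set of admitted students and $Z$ the set of closed pairs. Then*
$$|\mu^*|-|J|\ \le\ \#\{i\in I^*:\ e_i\notin Z,\ \text{and $i$ is strategic or has not been called}\}.$$

*Proof.* Submodularity gives $f(Z)=0$, so $r(Z\cup C_K)=|K|$ for some $K\subseteq J$. Then $f(C_K)\le r(C_K)-|K|\le0$. Hence $C_K\subseteq Z$ and $r(Z)=|K|$. The pairs $e_i$ form an independent set, so at most $|K|$ of them lie in $Z$.

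Now let $i\in I^*$ be sincere and already called, with $e_i\notin Z$. By Lemma 1, $e_i$ was not closed at her turn, so she was admitted. Since $e_i\in C_i\setminus Z$, she is not in $K$. There are therefore at most $|J|-|K|$ such students. Every other student in $I^*$ either has $e_i\in Z$ or is counted on the right-hand side. ∎

If $\alpha\equiv1$, Lemma 2 applied at the end of Step 1 proves the theorem. Assume from now on that $\alpha\not\equiv1$.

Let $J_t$ and $Z_t$ be the admitted students and closed pairs after everyone with $t_j<t$ has been called. Let $Z_t^{-i}$ be the closed pairs at that time in the run without $i$. Put
$$p_i(t)=\Pr[e_i\notin Z_t^{-i}],\qquad p(t)=\frac1{|\mu^*|}\sum_{i\in I^*}p_i(t),\qquad D(t)=1-\frac{\mathbb E|J_t|}{|\mu^*|}.$$
We must show that $D(1)\le\Lambda(\alpha)$.

**Step 1: the rate of admissions.** Let $b_j(t)$ be the probability that $j$ has an acceptable pair outside $Z_t^{-j}$. This is her probability of admission given $t_j=t$, and it is a polynomial in $t$. Thus $\mathbb E|J_t|=\sum_{j\in I}\int_0^t b_j$. Since $b_i\ge p_i$ for $i\in I^*$,
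$$D'(t)\le-p(t). \tag{3}$$

**Step 2: the remaining deficit.** By Lemma 1, $e_i\notin Z_t$ implies $e_i\notin Z_t^{-i}$. The latter event is independent of $t_i$ and of whether $i$ is sincere. Student $i$ is strategic or not yet called with probability $1-\alpha_it$. Taking expectations in Lemma 2 gives
$$D(t)\le\frac1{|\mu^*|}\sum_{i\in I^*}p_i(t)\,(1-\alpha_it).$$
Define
$$H(t,x)=\int_x^1(1-\alpha(u)\,t)\,du.$$
The integrand is nonnegative and nondecreasing in $u$. The weights $p_i(t)$ lie in $[0,1]$ and have mean $p(t)$, so the sum above is largest when they are concentrated at the right end of the interval. Hence
$$D(t)\le H(t,\,1-p(t)). \tag{4}$$

**Step 3: comparison.** For $x\in[0,x^*]$, let $E(x)=D(T(x))-H(T(x),x)$. This function is continuous and piecewise continuously differentiable, with $E(0)=0$. By (1),
$$\frac{d}{dx}H(T(x),x)=-T'(x)\int_x^1\alpha(u)\,du-\big(1-\alpha(x)T(x)\big)=-(1-x)\,T'(x).$$
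Therefore $E'(x)=\big(D'(T(x))+1-x\big)\,T'(x)$.

Suppose that $E(x)>0$. Since $H$ is nonincreasing in its second argument, (4) forces $p(T(x))>1-x$. Then (3) and $T'\ge0$ give $E'(x)\le0$. So $E$ can never become positive. At $x^*$ this reads
$$D(1)\le H(1,x^*)=B(x^*)=\Lambda(\alpha).\qquad∎$$

#### Theorem 2

Choose a large $m$ such that $\alpha$ is constant on the interior of each interval $[\frac{k-1}{m},\frac km]$, and call its value there $\alpha_k$. There are schools $1,\dots,m$ with $q$ seats each, and $n=mq$ students. Each student draws a class $k\in\{1,\dots,m\}$ uniformly. A student of class $k$ has the preference $1,2,\dots,k,\emptyset$ and is sincere with probability $\alpha_k$.

*(i)* Each class has expected size $q$ and variance at most $q$. By Chebyshev's inequality, with probability at least $1-m/(\varepsilon^2q)$ every class has at least $\lceil(1-\varepsilon)q\rceil$ members. In that event, assign exactly this many students of class $k$ to school $k$, for each $k$. The resulting matching has sincerity curve $\alpha$. Taking $q$ large proves (i).

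*(ii)* The claim is trivial if $\alpha\equiv1$, so assume that $\alpha_m<1$. Fix a mechanism and an ordinal equilibrium. Average each type's lottery over the $n$ students. The equilibrium conditions are linear, so they hold for these averages as well.

Let $F_j$ be the probability that a strategic student of class $m$ receives one of the schools $1,\dots,j$. Let $w_k$ be the probability that a student of class $k$ receives an acceptable school. We use two incentive constraints.

- A strategic student of class $m$ can send the message of any type of class $k$. Hence $w_k\le F_k$.
- A strategic student of class $k>j$ can send the message of a strategic student of class $m$. Hence she receives one of the schools $1,\dots,j$ with probability at least $F_j$.

Put $x_j=j/m$ and $W_j=\frac1m\sum_{k\le j}w_k$. The expected size of the matching is $nW_m$. Schools $1,\dots,j$ have $nx_j$ seats, and a share $B(x_j)$ of the students is, in expectation, strategic and of class above $j$. It follows that
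$$W_j+B(x_j)F_j\le x_j,\qquad W_j-W_{j-1}\le F_j/m. \tag{5}$$

Let $W^*(x)=\int_0^xT$. Differentiating and using (1) shows that
$$W^*(x)+B(x)T(x)=x. \tag{6}$$
We claim that $\Delta_j:=W_j-W^*(x_j)$ is at most $T(x_j)/m$ whenever $x_j\le x^*$. This is clear if $\Delta_j\le0$, which includes $j=0$. If $\Delta_j>0$, then (5) and (6) give $F_j<T(x_j)$. Since $T$ is nondecreasing, induction yields
$$\Delta_j\le\Delta_{j-1}+\frac{T(x_j)-T(x_{j-1})}{m}\le\frac{T(x_j)}m.$$

Take the largest $j$ with $x_j\le x^*$. Using $w_k\le1$, then the claim, and then (6), we obtain
$$W_m\le W_j+1-x_j\le W^*(x^*)+1-x^*+\frac2m=1-B(x^*)+\frac2m.$$
This proves (ii) when $m\ge2/\varepsilon$.

For unit capacities, replace each school by $q$ single-seat schools that all students rank consecutively in the same order. The argument is unchanged. ∎

#### Theorem 3

Use the schools and classes of the previous proof, with a constant probability $\alpha$ of sincerity. Part (i) follows as before.

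Fix an integer $G$ and $\delta\in(0,\frac12]$. Each student also draws $g\in\{1,\dots,G\}^m$ uniformly and independently of everything else. If her class is $k$, her utility is

- $\delta^{jG+g_j}$ for a school $j\le k$,
- $0$ for being unassigned,
- $-\delta^{(m+2)G}$ for a school $j>k$.

If $j$ is acceptable, the utility of every later school is at most $\delta$ times that of $j$ in absolute value.

Fix a mechanism and a Bayes–Nash equilibrium. Let $y(k,g)$ be the lottery of the strategic type $(k,g)$, averaged over students, and let $y^k$ be its average over $g$. Let $z^k$ be the corresponding average for sincere students of class $k$.

**Step 1: strategic classes are treated almost alike.** Let $j\le\min\{k,l\}$ and $g_j<G$, and obtain $g'$ from $g$ by adding $1$ to $g_j$. Let $v,v'$ be the utility vectors of $(k,g)$ and $(l,g')$, and let $y,y'$ be their lotteries. Adding the two incentive constraints between these types gives
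$$(v-v')\cdot(y-y')\ge0.$$
The vector $v-v'$ vanishes before coordinate $j$ and equals $(1-\delta)v_j$ at $j$. After $j$, its entries are at most $2\delta v_j$ in absolute value. Since $\|y-y'\|_1\le2$, we get $(1-\delta)(y_j-y'_j)\ge-4\delta$, and so $y_j\ge y'_j-8\delta$.

Averaging over $g$ gives $y^k_j\ge y^l_j-\eta$, where $\eta=1/G+8\delta$. The term $1/G$ accounts for the omitted value $g'_j=1$. In particular,
$$y^k_j\le y^m_j+\eta\qquad\text{for all }k\ge j. \tag{7}$$

**Step 2: counting seats.** In units of $q$, the expected number of students who accept school $j$ and are assigned to it is
$$\ell_j=\sum_{k\ge j}\big[\alpha z^k_j+(1-\alpha)y^k_j\big]\le1.$$
Let $L=\lfloor m/e\rfloor$ and $\beta_j=\min\{1,\ L/(m-j+1)\}$. The weights $\beta_j$ are nondecreasing, so $\sum_{j\le k}\beta_jz^k_j\le\beta_k$. Also $\beta_j(m-j+1)\le L$ and $\sum_jy^m_j\le1$. Together with (7), these facts give
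$$\sum_j\ell_j\le\sum_j(1-\beta_j)+\sum_j\beta_j\ell_j\le\sum_j(1-\beta_j)+\alpha\sum_k\beta_k+(1-\alpha)L(1+m\eta).$$
Since $\sum_j\beta_j=L+L\sum_{h=L+1}^m1/h$, the expected size divided by $n$ is at most
$$1-(1-\alpha)\,\frac Lm\sum_{h=L+1}^m\frac1h+m\eta.$$
The middle term tends to $(1-\alpha)/e$ as $m\to\infty$. Choose $m$ large, and then choose $G$ and $\delta$ so that $m\eta$ is small. ∎

#### Proposition 2

$EAM$ assigns exactly the students whom $LAM$ would admit on the reported lists if nobody insisted. Call a school **attainable** for $i$ if it is open to her in that run. By listing it alone she can obtain any attainable school, and no report gives her any other.

Fix an equilibrium and compare it with the run of $LAM$ on the true problem. We show by induction along the order that the same students are assigned in both, and that strategic students receive the same schools.

Suppose that this holds for the predecessors of $i$. Their $LAM$ commitments then involve only schools on their reported lists, so every school open to $i$ in $LAM$ is attainable. The equilibrium matching also honors those commitments, so any school that $i$ receives is open to her in $LAM$.

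It follows that a sincere $i$ is assigned exactly when $LAM$ admits her. A strategic $i$ is best responding, so she receives her best acceptable open school if there is one, and is unassigned otherwise. This completes the induction.

For existence, let each strategic student list only her $LAM$ school, or nothing if $LAM$ rejects her. The attainable schools then coincide with the open ones, and no deviation is profitable. ∎

#### Proposition 3

By Proposition 2, it suffices to study $LAM$ with the given order. Apply Lemma 2 to a maximum matching at the end of Step 1. Every student counted on the right-hand side is strategic. She was also admitted, since her pair $e_i$ was never closed. Hence $\nu(P)-|J|$ is at most the number of admitted strategic students.

A student's admission is independent of whether she is sincere, so that number has expectation $(1-\alpha)\,\mathbb E|J|$. This gives $\mathbb E|J|\ge\nu(P)/(2-\alpha)$.

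For tightness, let school $a$ have $c=\lfloor(1-\alpha)N\rfloor$ seats and school $b$ have $N$ seats. The first $N$ students have the preference $a,b,\emptyset$, and the next $c$ accept only $a$. Then $\nu(P)=N+c$. If $X$ of the first $N$ students are strategic, the size of the outcome is $N+\max\{c-X,0\}$. Its expectation is $N+O(\sqrt N)$, so the ratio tends to $1/(2-\alpha)$. ∎
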